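\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Conservation laws and integrability of superfluid vortices on a spherical film}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shell-shaped Bose-Einstein condensates raise the question of which neutral systems of singly quantized vortices on a sphere are integrable. We answer it for every number of vortices, within the class of meromorphic constants of motion. Four vortices with zero total dipole moment form a rectangle whose motion is elementary, and the solution proves a frequency formula conjectured by Bereta, Caracanhas, and Fetter. Our main result is that this case and the single dipole are the only integrable ones. In every other case there is no meromorphic or algebraic constant of motion beyond the energy and the total dipole moment, not even one that is conserved only for special values of these quantities. The proof uses the exact interaction energy of dipoles of arbitrary size and their scattering in complex time.
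\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms can now be confined to closed shells, both in orbital microgravity \cite{Carollo} and in two-species mixtures on Earth \cite{Jia}. Quantized vortices in such a shell must have zero net charge. Their energy and dynamics have been studied on the sphere \cite{Padavic,BCF} and on other surfaces of revolution \cite{Caracanhas}, and there is a statistical theory of their clustering at fixed energy and angular momentum \cite{Chen}.

Our starting point is the work of Bereta, Caracanhas, and Fetter \cite{BCF}, who gave a Hamiltonian description of vortices on a spherical film and applied it to symmetric sets of four vortices and to two small dipoles. They found strikingly regular motions, including a cycle of partner exchanges whose frequency they fitted with a simple formula and conjectured to be exact. It is natural to ask how far this regularity extends.

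For classical point vortices on a sphere \cite{Bogomolov}, three vortices are always integrable \cite{Kidambi}, and so are four with zero total moment \cite{Sakajo} (see Ref.~\cite{Modin} for a survey). Results in the opposite direction concern special regimes. On the plane, Ziglin \cite{Ziglin80} and Koiller and Carvalho \cite{Koiller} proved nonintegrability when some vortices are much weaker than the others, and Eckhardt and Aref \cite{Eckhardt} found chaotic scattering of two dipoles numerically. The closest results on the sphere are those of Bagrets and Bagrets \cite{Bagrets}, who treated four vortices by perturbative splitting of separatrices, and of Sakajo and Yagasaki \cite{Yagasaki}, who found chaos in rings of identical vortices with fixed polar vortices. Nonintegrability is expected more generally \cite{Garcia}, but we know of no proof for a neutral set of charges $\pm1$, where the vortex strengths offer no small parameter.

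Here we treat these charges for any number of vortices, any energy, and any total moment. We also obtain more than nonintegrability, which means only that some constants of motion are missing. Outside the known integrable cases, we show that there is not even one additional constant. This is a vortex counterpart of Bruns's theorem in celestial mechanics \cite{Bruns}.

The proof draws on three older ideas: Poincar\'e's use of resonances \cite{Poincare}, Ziglin's use of complex time \cite{Ziglin82}, and the restriction of conservation laws by collision invariants, which goes back to Boltzmann and was applied to integrability by Zakharov and Schulman \cite{Zakharov}. They can be combined here because dipoles, which never separate on the real sphere, become free at large imaginary times.

Section~II reviews the dynamics and states the main result. Section~III solves the exceptional four-vortex case. In Sec.~IV we find the exact energy of a set of dipoles, and Sec.~V studies the scattering of two of them. Section~VI completes the proof, and Sec.~VII discusses its scope.

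\section{Vortex dynamics and conservation laws}

Consider $N_v=2n$ vortices on a sphere of radius $R$, half with charge $q_i=1$ and half with $q_i=-1$. We measure length in units of $R$ and time in units of $MR^2/\hbar$, where $M$ is the atomic mass. The unit vectors $\bm r_i$ that locate the vortices obey \cite{Bogomolov,BCF}
\begin{equation}\label{motion}
\dot{\bm r}_i=\sum_{j\ne i}q_j\frac{\bm r_j\times\bm r_i}{d_{ij}},
\qquad d_{ij}=(\bm r_i-\bm r_j)^2 .
\end{equation}
In units of $2\pi\hbar^2n_s/M$, with $n_s$ the areal density, the interaction energy is
\begin{equation}\label{energy}
H=\tfrac12\ln h,\qquad h=\prod_{i<j}d_{ij}^{\,-q_iq_j}.
\end{equation}
Any function $F$ evolves according to $\dot F=\{F,H\}$, where
\begin{equation}\label{bracket}
\{F,H\}=\sum_i q_i\,\bm r_i\cdot(\bm\nabla_iF\times\bm\nabla_iH).
\end{equation}
The motion conserves $h$ and the total dipole moment
\begin{equation}
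\bm J=\sum_iq_i\bm r_i ,
\end{equation}
which generates rotations and is proportional to the angular momentum of the film.

These equations are rational, so they also make sense for complex times and complex vectors with $\bm r_i\cdot\bm r_i=1$ and all $d_{ij}\neq0$. Dot products never involve complex conjugation in what follows.

Let $N_v\geq4$, and take a real configuration that is neither static nor in rigid rotation. The differentials of the three components of $\bm J$ are independent there, since the vortices cannot all lie on one diameter. They are also independent of $dH$, since a relation $dH=\bm\Omega\cdot d\bm J$ would imply rigid rotation. The set of complex configurations with the same $\bm J$ and the same value $h=h_0>0$ is therefore smooth at this point. We call the irreducible component $Y$ through the point its {\em level surface}. It has complex dimension $4n-4$, and its smooth part is connected.

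A {\em constant of motion on $Y$} is a function $F$ that is meromorphic (locally a ratio of holomorphic functions) on the smooth part of $Y$ and satisfies $\dot F=0$. It need not be defined or conserved for other values of $h$ and $\bm J$. It need not be rotationally invariant, and it may have essential singularities where some $d_{ij}$ vanishes. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\em Let $N_v\geq6$, or let $N_v=4$ and $\bm J\ne0$. Then every meromorphic constant of motion on any level surface $Y$ is constant on $Y$.}
\medskip

The same conclusion follows for algebraic functions, such as those built from the chordal distances $\sqrt{d_{ij}}$. If such a function is conserved, the time derivative of its monic minimal polynomial gives an equation of lower degree, which must vanish identically. The coefficients of the polynomial are thus rational constants of motion, and the theorem applies to them.

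The theorem also settles the question of Liouville integrability. After fixing $\bm J$ and removing the rotations, there remain $N_v-2$ degrees of freedom if $\bm J\ne0$ and $N_v-3$ if $\bm J=0$. In the cases covered by the theorem this number is at least two, so integrability would require a constant of motion independent of the energy. Hence {\em the vortices are integrable with meromorphic constants of motion if and only if $N_v=2$, or $N_v=4$ and $\bm J=0$.}

\section{Four vortices with zero total moment}

We first show why the exception is needed. Denote the positive and negative vortices by $\bm r_k^+$ and $\bm r_k^-$. For four vortices with $\bm J=0$, the chords $\bm r_1^+\bm r_2^+$ and $\bm r_1^-\bm r_2^-$ have the same midpoint and hence the same length. They are the diagonals of a rectangle with alternating charges.

Every such rectangle is the case $n=2$ of the following arrangement. All $2n$ vortices have polar angle $\theta$, and those of charge $\pm1$ have azimuths $\pm\phi+2\pi k/n$, with $0<\phi<\pi/n$. The motion preserves this form, because Eq.~(\ref{motion}) is invariant under rotations and under reflections combined with charge reversal. Periodic motions of this symmetric type are due to Tokieda and Souli\`ere \cite{Tokieda,Souliere}, and we need only their frequency.

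The identity $\prod_{k=1}^{n}|2\sin(\phi+\pi k/n)|=2\sin n\phi$ reduces Eq.~(\ref{energy}) to
\begin{equation}
H=n\ln(2s/n),\qquad s=\sin\theta\sin n\phi ,
\end{equation}
so that $s$ is conserved. A positive vortex obeys $\sin\theta_i\,\dot\theta_i=\partial H/\partial\phi_i$ and $\sin\theta_i\,\dot\phi_i=-\partial H/\partial\theta_i$. By symmetry, each vortex supplies a fraction $1/(2n)$ of the derivatives of $H$ with respect to $\theta$ and $\phi$, which gives
\begin{equation}
\dot\theta=\frac{n\cot n\phi}{2\sin\theta},\qquad
\dot\phi=-\frac{\cos\theta}{2\sin^2\theta}.
\end{equation}
The variable $\zeta=\cos\theta+i\sin\theta\cos n\phi$ determines both angles uniquely. Differentiation shows that $\dot\zeta=i\omega\zeta$, so that
\begin{equation}\label{exact}
\zeta(t)=\zeta(0)e^{i\omega t},\qquad \omega=\frac{n}{2s}.
\end{equation}

In the exchanged configuration of Ref.~\cite{BCF}, four vortices start on a great circle, each displaced by an angle $\delta\theta$ from the static square. Taking this circle as the equator gives $\phi=\pi/4\pm\delta\theta$ and $s=\cos2\delta\theta$. In conventional units,
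\begin{equation}\label{conjecture}
\omega=\frac{\hbar}{MR^2\cos2\delta\theta}.
\end{equation}
The fitted formula of Ref.~\cite{BCF} is therefore exact at all amplitudes.

The plane of the rectangle keeps a fixed normal. Ratios of the components of $(\bm r_1^+-\bm r_2^+)\times(\bm r_1^--\bm r_2^-)$ are thus rational constants of motion, and they are not fixed by $h$ and $\bm J=0$.

\section{Energy of dipoles of arbitrary size}

\subsection{Exact interaction energy}

Group the vortices in any way into $n$ dipoles, and write
\begin{equation}
\bm r_k^\pm=\bm m_k\pm\tfrac12\bm p_k,\qquad \ell_k^2=\bm p_k^2 .
\end{equation}
Then $\bm J=\sum_k\bm p_k$ and $\bm m_k\cdot\bm p_k=0$, and we define $\rho_k^2=\bm m_k^2=1-\ell_k^2/4$. Equation~(\ref{energy}) becomes
\begin{equation}\label{H}
H=\sum_k\ln\ell_k+\sum_{k<l}V_{kl},\quad
V_{kl}=\frac12\ln\left(1+\frac{P_{kl}}{D_{kl}}\right),
\end{equation}
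where
\begin{eqnarray}
D_{kl}&=&(1-\bm r_k^+\cdot\bm r_l^+)(1-\bm r_k^-\cdot\bm r_l^-),\nonumber\\
D_{kl}+P_{kl}&=&(1-\bm r_k^+\cdot\bm r_l^-)(1-\bm r_k^-\cdot\bm r_l^+).\label{D}
\end{eqnarray}
Expanding the two products and subtracting gives
\begin{eqnarray}
P_{kl}&=&\bm p_k\!\cdot\!\bm p_l\,(1-\bm m_k\!\cdot\!\bm m_l)
+(\bm p_k\!\cdot\!\bm m_l)(\bm p_l\!\cdot\!\bm m_k)\nonumber\\
&=&\bm p_k\cdot\bm p_l-(\bm p_k\times\bm m_k)\cdot(\bm p_l\times\bm m_l).\label{P}
\end{eqnarray}
For small, well-separated dipoles, $V_{kl}\approx P_{kl}/[2(1-\bm m_k\cdot\bm m_l)^2]$, which is the dipole-dipole energy of Ref.~\cite{BCF}.

\subsection{Phases of the dipoles}

We call a set of complex moments $p=(\bm p_1,\dots,\bm p_n)$ {\em admissible} if
\begin{equation}\label{admissible}
\ell_k^2\ne0,4,\qquad(\bm p_k\times\bm p_l)^2\ne0\quad(k\ne l).
\end{equation}
Near such a point, choose $\ell_k$, $\rho_k$, and two null vectors $\bm a_k$ and $\bm b_k$ as holomorphic functions of $\bm p_k$, with $\bm a_k\cdot\bm b_k=1/2$ and
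\begin{equation}\label{null}
\bm p_k\times\bm a_k=i\ell_k\bm a_k,\qquad
\bm p_k\times\bm b_k=-i\ell_k\bm b_k .
\end{equation}
These vectors span the plane perpendicular to $\bm p_k$, and the midpoint has the unique representation
\begin{equation}\label{phase}
\bm m_k=\rho_k\left(y_k\bm a_k+y_k^{-1}\bm b_k\right).
\end{equation}
We refer to the complex number $y_k$ as the phase of the dipole.

The $2n$ null directions are all distinct, because a vector perpendicular to both $\bm p_k$ and $\bm p_l$ lies along $\bm p_k\times\bm p_l$, which is not null. We use two elementary facts about $\mathbb C^3$: distinct null directions have nonzero dot product, and a plane contains at most two null directions.

For a fixed vector $\bm\xi$, the function $\bm\xi\cdot\bm p_k$ generates a rigid rotation of dipole $k$. Such a rotation multiplies $y_k$ by a factor that does not depend on $y_k$. Hence $\{y_k,\bm p_k\}=y_k\bm\kappa_k(\bm p_k)$ with $\bm\kappa_k$ holomorphic, and Eq.~(\ref{null}) gives $\bm\kappa_k\cdot\bm p_k=i\ell_k$. The equations of motion are then
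\begin{eqnarray}
\dot{\bm p}_k&=&\frac{\partial H}{\partial\bm p_k}\times\bm p_k
-\bm\kappa_k\,y_k\frac{\partial H}{\partial y_k},\nonumber\\
\dot y_k&=&y_k\,\bm\kappa_k\cdot\frac{\partial H}{\partial\bm p_k}.\label{py}
\end{eqnarray}
An isolated dipole has constant $\bm p_k$ and $y_k\propto e^{it/\ell_k}$. When $t/\ell_k$ is imaginary, its phase runs between $0$ and $\infty$.

We therefore let each $y_k$ range over the whole Riemann sphere $\mathbb P^1$. A dipole with $y_k=0$ or $\infty$ will be called {\em parked}, and a point where all dipoles are parked will be called a {\em corner}.

The polynomial $\hat D_{kl}=y_k^2y_l^2D_{kl}$ has degree four in each phase. Its four extreme coefficients are $\rho_k^2\rho_l^2$ times squared dot products of distinct null vectors, so none of them vanishes. In contrast, $\hat P_{kl}=y_k^2y_l^2P_{kl}$ contains only the powers one to three of each phase. Consequently $V_{kl}$ {\em extends holomorphically and vanishes when either dipole is parked}. The only exceptions are finitely many values of the other phase, none equal to $0$ or $\infty$, at which $\hat D_{kl}=0$.

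Since $y_k\partial/\partial y_k$ is regular on $\mathbb P^1$, Eqs.~(\ref{py}) extend in the same way. A parked dipole stays parked, keeps its moment, and has no effect on the others.

We need the leading interaction near $y_1=\infty$, $y_2=0$, with all other dipoles parked. There $\bm m_1$ and $\bm m_2$ are dominated by $\bm\mu_1=\rho_1y_1\bm a_1$ and $\bm\mu_2=\rho_2\bm b_2/y_2$. Equations~(\ref{D}), (\ref{P}), and (\ref{null}) give $D_{12}\approx(\bm\mu_1\cdot\bm\mu_2)^2$ and $P_{12}\approx-\ell_1\ell_2\,\bm\mu_1\cdot\bm\mu_2$, so that
\begin{equation}\label{corner}
V_{12}=-\frac{\ell_1\ell_2}{2\,\bm\mu_1\cdot\bm\mu_2}\left[1+O(\nu)\right],
\quad \nu=\frac1{|y_1|}+|y_2| .
\end{equation}
In particular, $h$ is a nonconstant rational function of the phases for every admissible $p$.

The quantity $-\bm\xi\cdot\dot{\bm p}_1$ is the rate of change of $V_{12}$ when dipole 1 rotates with angular velocity $\bm\xi$. In this rotation $\bm\mu_1$ changes at the rate $\bm\xi\times\bm\mu_1$, and the order of the remainder is unchanged. Thus
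\begin{equation}\label{torque}
\dot{\bm p}_1=-\frac{\ell_1\ell_2}{2\rho_1\rho_2}\,\frac{y_2}{y_1}
\left[\frac{\bm a_1\times\bm b_2}{(\bm a_1\cdot\bm b_2)^2}+O(\nu)\right].
\end{equation}

\subsection{Dipoles of equal size}

Fix real values $h_0>0$ and $\bm J=J\hat{\bm z}$ as in the theorem. At a corner, $h$ reduces to $\Pi(p)=\prod_k\ell_k^2$. We now construct admissible moments $p^0$ of equal size with $\Pi(p^0)=h_0$ and total moment $\bm J$.

Take $\ell_0^2=h_0^{1/n}e^{2\pi i/n}$, which differs from $0$ and $4$, and write $\bm p_k^0=\ell_0\bm e_k$. We need complex unit vectors with $\sum_k\bm e_k=\bm J/\ell_0$ and $\bm e_k\cdot\bm e_l\ne\pm1$. Consider
\begin{equation}
\bm e_k=\left(\sigma\cos\frac{2\pi k}{n},\ \sigma\sin\frac{2\pi k}{n},\ \frac{J}{n\ell_0}\right),
\end{equation}
with $\sigma^2=1-J^2/(n\ell_0)^2$. Then $\bm e_k\cdot\bm e_l=1-2\sigma^2\sin^2[\pi(k-l)/n]$. This choice works for $J\ne0$, since $\sigma^2>1$ for $n=2$ and $\sigma^2$ is not real for $n\geq3$. It also works for $J=0$ and odd $n$.

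For $J=0$ and $n=4$, use a regular tetrahedron. For $J=0$ and even $n\geq6$, combine the solutions for $3$ and $n-3$ dipoles with a generic relative orientation. Only $n=2$ with $J=0$ is impossible, for then $\bm p_2=-\bm p_1$.

Let $U$ be a small ball around $p^0$ in the $(3n-3)$-dimensional space $\sum_k\bm p_k=\bm J$, and define
\begin{equation}
\mathcal S=\{p\in U:\ \Pi(p)=h_0\}.
\end{equation}
The differentials $d\ell_1,\dots,d\ell_n$ are independent on $U$. Indeed, a relation $\sum_k c_k\bm p_k\cdot d\bm p_k=\bm\xi\cdot\sum_kd\bm p_k$ requires $c_k\bm p_k=\bm\xi$ for every $k$, and the moments are not parallel. Hence $\mathcal S$ is smooth. Any $n-1$ of the sizes, or alternatively the $n-1$ ratios $\ell_1/\ell_k$, can be included among its local coordinates.

By a {\em collision surface} for the pair $(k,l)$, we mean the subset of $\mathcal S$ on which all other moments have given values. It is defined by
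\begin{equation}\label{collision}
\bm p_k+\bm p_l={\rm const},\qquad \ell_k\ell_l={\rm const}.
\end{equation}
These are the collision laws used in Ref.~\cite{BCF} for small dipoles. The same independence argument, applied to two dipoles, shows that each collision surface is smooth and two dimensional, with $\ell_k/\ell_l$ as one coordinate. Near $p^0$, it therefore contains a curve $\ell_k=\ell_l$ on which the two dipoles are resonant.

\section{Scattering of two dipoles in complex time}

\subsection{Incoming and outgoing dipoles}

Near the {\em incoming corner} $y_1=\dots=y_n=0$, each $V_{kl}$ is divisible by $y_ky_l$. Put $t=-i\ell_0\tau$ and $\lambda_k(p)=\ell_0/\ell_k\approx1$, and let a prime denote $d/d\tau$. Equations~(\ref{py}) become
\begin{equation}
p'=O(|y|^2),\qquad y_k'/y_k=\lambda_k(p)+O(|y|^2),
\end{equation}
with holomorphic right-hand sides. For small initial phases and real $\tau<0$, we have $|y(\tau)|\le|y(0)|e^{\tau/2}$. The integrals in
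\begin{eqnarray}
p^{\rm in}&=&p-\int_{-\infty}^0p'\,d\tau,\nonumber\\
\eta_k&=&y_k\exp\int_{-\infty}^0\left[\lambda_k(p^{\rm in})-\frac{y_k'}{y_k}\right]d\tau
\end{eqnarray}
therefore converge uniformly and define holomorphic functions of the initial point. Since $p^{\rm in}=p+O(|y|^2)$ and $\eta_k=y_k[1+O(|y|^2)]$, they form a coordinate system near the corner.

These functions are the limits of $p(\tau)$ and $y_k(\tau)\exp[-\lambda_k(p^{\rm in})\tau]$ as $\tau\to-\infty$. In the new coordinates the motion is thus exactly free,
\begin{equation}\label{free}
p^{\rm in}={\rm const},\qquad \eta_k(t)=\eta_k(0)\exp(it/\ell_k^{\rm in}),
\end{equation}
and by analyticity this holds in every direction of complex time. Conservation of energy gives $h=\Pi(p^{\rm in})$, so the condition $h=h_0$ becomes $p^{\rm in}\in\mathcal S$.

Now keep dipoles $3,\dots,n$ parked at $y_j=0$, and consider the {\em outgoing corner} $y_1=y_2=\infty$. The same construction, with the variables $1/y_1$ and $1/y_2$ and with $\tau\to+\infty$, yields free coordinates there. The conserved moments are
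\begin{equation}\label{out}
p^{\rm out}=p+O(|y_1|^{-2}+|y_2|^{-2}).
\end{equation}
If a trajectory joins the two corners, its moments $p^{\rm in}$ and $p^{\rm out}$ lie on the same collision surface.

\subsection{Resonant scattering with a long delay}

Choose angles $\alpha_1$ and $\alpha_2$ so that, for $p$ near $p^0$, the ray $\arg y_k=\alpha_k$ avoids the finitely many singularities of every $V_{kl}$ with dipole $l$ parked. Let $p^{\rm in}\in\mathcal S$ be near $p^0$, with $\ell_1^{\rm in}=\ell_2^{\rm in}=\ell$, and now put $t=-i\ell\tau$. We follow the solution
\begin{equation}
y_1=e^{\tau+i\alpha_1+g_1(\tau)},\qquad
y_2=e^{\tau-T+i\alpha_2+g_2(\tau)},
\end{equation}
for which $g=(g_1,g_2)$ and $\delta p=p-p^{\rm in}$ vanish as $\tau\to-\infty$. Equation~(\ref{free}) guarantees that it exists. The large delay $T$ supplies the small parameter that the charges and dipole sizes do not.

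Suppose that $|g|+|\delta p|$ stays below a small fixed bound. Both phases are then close to their rays, and at every $\tau$ at least one dipole is nearly parked. The solution thus stays in a compact set where the interactions are holomorphic. Since $V_{12}$ vanishes when either dipole is parked, Eqs.~(\ref{py}) imply
\begin{equation}\label{bounds}
|\delta p'|\le C\epsilon(\tau),\qquad
|g'|\le C\left[|\delta p|+\epsilon(\tau)\right],
\end{equation}
where $\epsilon(\tau)=e^{-|\tau|-|\tau-T|}$ and $C$ is independent of $T$.

The function $\epsilon$ equals $e^{-T}$ for $0\le\tau\le T$, and its integral over all other $\tau$ is also $e^{-T}$. Integration gives $\delta p=O(e^{2\tau-T})$ for $\tau\le0$, and then
\begin{equation}
\delta p=O(Te^{-T}),\quad g=O(T^2e^{-T})\quad(\tau\le2T).
\end{equation}
For large $T$, the assumed bound is therefore never reached on this interval. At $\tau=2T$ the solution is within $O(e^{-T})$ of the outgoing corner, and Eq.~(\ref{out}) gives $p^{\rm out}=p(2T)+O(e^{-2T})$.

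Times outside $0\le\tau\le T$ contribute only $O(e^{-T})$ to the change of $\bm p_1$. Inside this interval we use Eq.~(\ref{torque}), where now
\begin{equation}
y_2/y_1=e^{-T+i(\alpha_2-\alpha_1)}\left[1+O(T^2e^{-T})\right].
\end{equation}
The remainder $\nu=O(e^{-\tau}+e^{\tau-T})$ has a bounded integral. Near the ends of the interval, where $\nu$ is not small, the same estimate follows from Eq.~(\ref{bounds}). We find
\begin{equation}\label{plus}
\bm p_1^{\rm out}-\bm p_1^{\rm in}=A_+Te^{-T}\,\bm a_1\times\bm b_2+O(e^{-T}),
\end{equation}
with
\begin{equation}
A_+=\frac{i\ell^3e^{i(\alpha_2-\alpha_1)}}{2\rho_1\rho_2(\bm a_1\cdot\bm b_2)^2}\neq0,
\end{equation}
where all quantities are evaluated at $p^{\rm in}$.

We can equally well delay dipole 1 instead of dipole 2. Interchanging the labels and using the conservation of $\bm p_1+\bm p_2$ gives
\begin{equation}\label{minus}
\bm p_1^{\rm out}-\bm p_1^{\rm in}=A_-Te^{-T}\,\bm b_1\times\bm a_2+O(e^{-T}),
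\end{equation}
with $A_-\ne0$.

The vectors $\bm a_1\times\bm b_2$ and $\bm b_1\times\bm a_2$ are linearly independent, since otherwise one plane would contain four null directions. As $T\to\infty$, {\em the outgoing moments therefore approach the incoming ones along two independent directions of the collision surface}, depending on which dipole moves first.

\section{Absence of additional constants of motion}

We now prove the theorem in four steps. The first shows that the complex trajectories of Sec.~V belong to the closure of the given level surface $Y$. The other three show that they leave no room for a constant of motion.

\subsection{The level surface reaches the corners}

The real points of $Y$ near the given configuration form a manifold of dimension $4n-4$. We claim that some of them have admissible moments. For given real moments, each dipole can move on a circle, which shrinks to a point when $\ell_k=2$. Configurations with some $\ell_k=2$ thus have dimension at most $(3n-4)+(n-1)$. The condition $\bm p_k\times\bm p_l=0$ has codimension two in the real space $\sum_k\bm p_k=\bm J$ (for $n=2$ this uses $\bm J\ne0$), so such configurations have dimension at most $(3n-5)+n$. Both numbers equal $4n-5$, which proves the claim.

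At an admissible point, $h$ is not constant in the phases, so the fiber of the projection of $Y$ onto the moments has dimension at most $n-1$. The image of $Y$ then has the full dimension $3n-3$. Since the projection is algebraic, its image is dense and meets $U$.

Over $U$, the set $h=h_0$ is obtained from the hypersurface $Z\subset U\times(\mathbb P^1)^n$ defined by
\begin{equation}\label{G}
G\equiv\Pi(p)\prod_{k<l}(\hat D_{kl}+\hat P_{kl})-h_0\prod_{k<l}\hat D_{kl}=0
\end{equation}
by removing the points where a dipole is parked or some $\hat D_{kl}$ vanishes. Here $G$ is read as a homogeneous form of degree $4(n-1)$ in each phase. We show that $Z$ is irreducible. It then follows that $Y$ contains every configuration with $p\in U$ and $h=h_0$.

Consider an irreducible component of $Z$. For each $k$, it has the same intersection number with every line $\mathbb P^1$ on which only $y_k$ varies. If all $n$ numbers vanished, any such line meeting the component would lie in it. Then $G$ would vanish for all phases at some $p$, contrary to Eq.~(\ref{corner}). Hence the component meets every line in at least one of the $n$ families.

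Fix $p\in\mathcal S$, and let $\mathcal E$ be the union of the $n$ lines through the incoming corner over $p$. This connected set lies in $Z$ and meets every component. It therefore suffices to show that $Z$ is locally irreducible at each point of $\mathcal E$. Since any $n-1$ sizes are independent on $\mathcal S$, we may choose $p$ so that
\begin{equation}\label{generic}
\prod_{l\in I}\left(\frac{2+\ell_l}{2-\ell_l}\right)^{\pm1}\ne1
\end{equation}
for every nonempty proper subset $I$ of the dipoles and every choice of signs.

Take a point of $\mathcal E$ on the $k$th line. If no $\hat D_{kl}$ vanishes there, $Z$ is smooth because $d\Pi\ne0$. Otherwise, let $I$ be the set of $l$ with $\hat D_{kl}=0$, and let $x$ be the deviation of $y_k$ from its value at the point. For $\bm r=\bm r_k^+$ or $\bm r_k^-$, the factors in Eq.~(\ref{D}) have the form
\begin{equation}\label{factor}
y_l(1-\bm r\cdot\bm r_l^\pm)=-\rho_l\,\bm r\cdot\bm b_l
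+y_l\left(1\mp\tfrac12\bm r\cdot\bm p_l\right)+O(y_l^2).
\end{equation}
For $l\in I$, exactly one of the two choices of $\bm r$ has $\bm r\cdot\bm b_l=0$, because $\bm p_k\cdot\bm b_l\ne0$. This $\bm r$ equals $\pm\bm p_l/\ell_l$ plus a multiple of $\bm b_l$, so that $\bm r\cdot\bm p_l=\pm\ell_l$ and $\bm r\times\bm b_l=\mp i\bm b_l$. The zero of $\bm r\cdot\bm b_l$ at $x=0$ is simple, since its derivative is a nonzero multiple of $(\bm p_k\times\bm r)\cdot\bm b_l=\mp i\,\bm p_k\cdot\bm b_l$.

The vanishing factor~(\ref{factor}) occurs with opposite choices of $\bm r_l^\pm$ in the two products in Eq.~(\ref{G}), and the remaining factors agree at the point. At fixed $p$, the lowest-order part of $G$ is thus a nonzero multiple of
\begin{equation}
\Phi=\prod_{l\in I}(x-u_ly_l)-\prod_{l\in I}(x-v_ly_l),
\end{equation}
where $u_l$ and $v_l$ are nonzero and $u_l/v_l=[(2+\ell_l)/(2-\ell_l)]^{\pm1}$. Choose $j\in I$, and let $B_u$ and $B_v$ be the two products with the $j$th factor omitted. Then
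\begin{equation}
\Phi=x(B_u-B_v)-y_j(u_jB_u-v_jB_v).
\end{equation}
The polynomials $B_u$ and $B_v$ are coprime and $u_j\ne v_j$, so the only possible common factor of the two coefficients is $x$. Equation~(\ref{generic}) excludes it. Being linear in $y_j$ with coprime coefficients, $\Phi$ is irreducible. A local factorization of $G$ would factorize $\Phi$, so $Z$ is locally irreducible, as required.

\subsection{Independence of the phases}

Let $F$ be a constant of motion on $Y$. From here on we shrink $\mathcal S$ around $p^0$ as needed. Near the incoming corner, $F$ is meromorphic in $p^{\rm in}\in\mathcal S$ and in the small nonzero variables $\eta_k$.

Suppose that the $n$ numbers $\ell_1^{\rm in}/\ell_k^{\rm in}$ are real and rationally independent. For real $t/\ell_1^{\rm in}$, the orbit~(\ref{free}) is then dense on the torus $|\eta_k|={\rm const}$. Wherever $F$ is holomorphic on this torus, it follows that
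\begin{equation}\label{nophase}
\partial F/\partial\eta_k=0\qquad(k=1,\dots,n).
\end{equation}
By continuity, Eq.~(\ref{nophase}) holds at all regular points of $F$ with real ratios. These ratios are coordinates on $\mathcal S$, and no proper analytic subset contains an open piece of the set where they are real. Such regular points therefore exist, and Eq.~(\ref{nophase}) holds identically. Thus
\begin{equation}\label{fin}
F=f_{\rm in}(p^{\rm in}),
\end{equation}
with $f_{\rm in}$ meromorphic on $\mathcal S$. In particular, $F$ extends meromorphically to the parked states near this corner.

To repeat the argument at the outgoing corner when $n\geq3$, we must first extend $F$ there to $y_3=\dots=y_n=0$. We use the extension theorem of Levi and Thullen type (the case of maps into $\mathbb P^1$ in Ref.~\cite{Siu}): a function meromorphic outside an analytic hypersurface of a complex manifold extends meromorphically across it, provided that it does so near one point of each irreducible component.

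Near the outgoing corner, $Z$ is the product of a ball and a polydisk in $1/y_1,1/y_2,y_3,\dots,y_n$, because $d\Pi\ne0$. Let $W$ be this product with the sets $y_1=\infty$ and $y_2=\infty$ removed. The function $F$ is meromorphic on $W$ outside the irreducible hypersurfaces $y_j=0$, $j\geq3$.

A trajectory from Sec.~V\,B starts near the incoming corner and reaches a point of $W$ that lies on all these hypersurfaces. The flow maps a neighborhood of its starting point biholomorphically onto a neighborhood of its end point, and it conserves $F$. It therefore transports the extension~(\ref{fin}) to the end point. By the extension theorem, $F$ is meromorphic on all of $W$.

The transported formula~(\ref{fin}) also shows that the set $y_3=\dots=y_n=0$ does not lie in the polar set of $F$. The restriction of $F$ to this set is a meromorphic constant of motion for the two active dipoles. The dense-orbit argument, now with the single ratio $\ell_1/\ell_2$, shows that it equals a meromorphic function $f_{\rm out}(p^{\rm out})$. Consequently
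\begin{equation}\label{inout}
f_{\rm in}(p^{\rm in})=f_{\rm out}(p^{\rm out})
\end{equation}
holds as an identity of meromorphic functions near every trajectory of Sec.~V\,B, with dipoles $3,\dots,n$ parked.

\subsection{Constancy on collision surfaces}

Take a collision surface for the pair $(1,2)$ that does not lie in the polar set of $f_{\rm in}$ or $f_{\rm out}$, and restrict both functions and Eq.~(\ref{inout}) to it. Apart from isolated points, the restrictions are holomorphic maps into $\mathbb P^1$.

Suppose that $f_{\rm out}$ is not constant on this surface. We can choose a point $p^*$ on the resonant curve $\ell_1=\ell_2$, away from the isolated points, such that the level set of $f_{\rm out}$ through $p^*$ is a smooth curve near $p^*$. If $f_{\rm out}$ varies along the resonant curve, any point where its differential is nonzero will do. If it does not vary, the resonant curve is part of a level set, and an analytic curve is smooth except at isolated points.

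Now set $p^{\rm in}=p^*$. By Eq.~(\ref{inout}), $f_{\rm out}$ takes the single value $f_{\rm in}(p^*)$ on both families~(\ref{plus}) and (\ref{minus}). Both families tend to $p^*$, so they lie on the level curve through $p^*$. They approach it along two independent directions, which is impossible on a smooth curve.

Hence $f_{\rm out}$ is constant on the collision surface, and by Eq.~(\ref{inout}) so is $f_{\rm in}$. The surfaces considered here are dense among all collision surfaces of the pair. Moreover, all sizes are equal at $p^0$, so the argument applies to every pair $(k,l)$, with the same function $f_{\rm in}$. The derivative of $f_{\rm in}$ therefore vanishes along every collision surface.

\subsection{Collision invariants}

The last step parallels Boltzmann's determination of the collision invariants of a gas. Near a regular point of $f_{\rm in}$, extend it holomorphically to a function of $n$ unconstrained moments. Define $\bm f_k=\partial f_{\rm in}/\partial\bm p_k$ and $\bm w_k=\bm p_k/\ell_k^2$.

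By Eq.~(\ref{collision}), the tangent vectors to a collision surface are $\delta\bm p_k=-\delta\bm p_l=\bm\xi$, with $\bm\xi\cdot(\bm w_k-\bm w_l)=0$. Since $f_{\rm in}$ does not change along them,
\begin{equation}\label{parallel}
\bm f_k-\bm f_l=\beta_{kl}(\bm w_k-\bm w_l)
\end{equation}
for some scalars $\beta_{kl}$.

No three of the $\bm w_k$ are collinear near $p^0$. Indeed, $\bm w_k=\bm e_k/\ell_0$ at $p^0$, and a line through three points of the complex unit sphere lies in that sphere, which would give $\bm e_k\cdot\bm e_l=1$. Adding Eq.~(\ref{parallel}) around a triangle then shows that its three coefficients are equal. All $\beta_{kl}$ thus have a common value $\beta$, as is trivially true for $n=2$.

It follows that $\bm f_k=\bm\gamma+\beta\bm w_k$, with a vector $\bm\gamma$ independent of $k$. Therefore
\begin{equation}
df_{\rm in}=\bm\gamma\cdot d\bm J+\tfrac12\beta\,d\ln\Pi ,
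\end{equation}
which vanishes on $\mathcal S$. By Eq.~(\ref{fin}), $F$ is constant on an open subset of $Y$, and hence on all of $Y$. This completes the proof of the theorem.

\section{Summary and Conclusions}

We have determined when a neutral system of singly quantized vortices on a spherical film has a meromorphic constant of motion beyond its energy and total dipole moment. Among systems of four or more vortices, this happens only for four vortices with zero moment. That case has the elementary solution~(\ref{exact}), which proves the conjectured frequency~(\ref{conjecture}). In all other cases, scattering in complex time rules out any additional constant, separately on each level surface. No special choice of energy or angular momentum restores integrability, and the constraints used in the statistical theory of Ref.~\cite{Chen} exhaust the conservation laws of this type.

The theorem concerns functions that are meromorphic or algebraic on the complex level surface. It does not exclude invariants defined only for real configurations, such as smooth functions supported on regions of regular motion, and it does not establish ergodicity or positive Lyapunov exponents. The size of the chaotic region for two real dipoles remains an open question, particularly as $\bm J\to0$, where the motion approaches the solvable case. It would also be interesting to extend the method to multiply charged vortices and to nonspherical shells.

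\begin{thebibliography}{99}

\bibitem{Carollo} R.~A. Carollo {\em et al.}, Observation of ultracold atomic bubbles in orbital microgravity, Nature {\bf 606}, 281 (2022).

\bibitem{Jia} F. Jia {\em et al.}, Expansion dynamics of a shell-shaped Bose-Einstein condensate, Phys. Rev. Lett. {\bf 129}, 243402 (2022).

\bibitem{Padavic} K. Padavi\'c, K. Sun, C. Lannert, and S. Vishveshwara, Vortex-antivortex physics in shell-shaped Bose-Einstein condensates, Phys. Rev. A {\bf 102}, 043305 (2020).

\bibitem{BCF} S.~J. Bereta, M.~A. Caracanhas, and A.~L. Fetter, Superfluid vortex dynamics on a spherical film, Phys. Rev. A {\bf 103}, 053306 (2021), arXiv:2101.06672.

\bibitem{Caracanhas} M.~A. Caracanhas, P. Massignan, and A.~L. Fetter, Superfluid vortex dynamics on an ellipsoid and other surfaces of revolution, Phys. Rev. A {\bf 105}, 023307 (2022).

\bibitem{Chen} J. Chen and X. Yu, Onsager vortex clusters on a sphere, arXiv:2403.09314.

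\bibitem{Bogomolov} V.~A. Bogomolov, Dynamics of vorticity at a sphere, Fluid Dyn. {\bf 12}, 863 (1977).

\bibitem{Kidambi} R. Kidambi and P.~K. Newton, Motion of three point vortices on a sphere, Physica D {\bf 116}, 143 (1998).

\bibitem{Sakajo} T. Sakajo, Integrable four-vortex motion on sphere with zero moment of vorticity, Phys. Fluids {\bf 19}, 017109 (2007).

\bibitem{Modin} K. Modin and M. Viviani, Integrability of point-vortex dynamics via symplectic reduction: a survey, Arnold Math. J. {\bf 7}, 357 (2021).

\bibitem{Ziglin80} S.~L. Ziglin, Nonintegrability of a problem on the motion of four point vortices, Sov. Math. Dokl. {\bf 21}, 296 (1980).

\bibitem{Koiller} J. Koiller and S.~P. Carvalho, Non-integrability of the 4-vortex system: analytical proof, Commun. Math. Phys. {\bf 120}, 643 (1989).

\bibitem{Eckhardt} B. Eckhardt and H. Aref, Integrable and chaotic motions of four vortices II. Collision dynamics of vortex pairs, Philos. Trans. R. Soc. A {\bf 326}, 655 (1988).

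\bibitem{Bagrets} A.~A. Bagrets and D.~A. Bagrets, Nonintegrability of Hamiltonian systems in vortex dynamics. II. The motion of four point vortices on a sphere, Regul. Chaotic Dyn. {\bf 2}(2), 58 (1997).

\bibitem{Yagasaki} T. Sakajo and K. Yagasaki, Chaotic motion of the $N$-vortex problem on a sphere: I. Saddle-centers in two-degree-of-freedom Hamiltonians, J. Nonlinear Sci. {\bf 18}, 485 (2008).

\bibitem{Garcia} C. Garc\'ia-Azpeitia and L.~C. Garc\'ia-Naranjo, Platonic solids and symmetric solutions of the $N$-vortex problem on the sphere, arXiv:2011.12243.

\bibitem{Bruns} H. Bruns, \"Uber die Integrale des Vielk\"orper-Problems, Acta Math. {\bf 11}, 25 (1887).

\bibitem{Poincare} H. Poincar\'e, {\em Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, Vol.~I (Gauthier-Villars, Paris, 1892), Chap.~V.

\bibitem{Ziglin82} S.~L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, Funct. Anal. Appl. {\bf 16}, 181 (1982).

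\bibitem{Zakharov} V.~E. Zakharov and E.~I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D {\bf 1}, 192 (1980).

\bibitem{Tokieda} T. Tokieda, Tourbillons dansants, C. R. Acad. Sci. Paris, S\'er. I {\bf 333}, 943 (2001).

\bibitem{Souliere} A. Souli\`ere and T. Tokieda, Periodic motions of vortices on surfaces with symmetry, J. Fluid Mech. {\bf 460}, 83 (2002).

\bibitem{Siu} Y.-T. Siu, Extension of meromorphic maps into K\"ahler manifolds, Ann. Math. {\bf 102}, 421 (1975).

\end{thebibliography}

\end{document}
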